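\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\mW}{\mathfrak W}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mn}{\mathfrak n}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\tf}{\widetilde f}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}

\title{Structural adaptation in the density model:\\ any dimension, any set of rotations}
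\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density on $\bR^d$ is estimated from $n$ i.i.d.\ observations whose coordinates become independent, with densities of smoothness $\beta$, after an unknown linear change of variables. For every $d\ge2$, every $\beta>0$ and every set of admissible rotations, we prove that the minimax pointwise risk is of order $(\mn_n/n)^{\beta/(2\beta+1)}$. Here $\mn_n$ is one plus the metric capacity of the admissible axes at the scale $n^{-1/(2\beta+1)}$. We also construct an estimator which adapts to the smoothness and attains the optimal rate $(\ln n/n)^{\beta/(2\beta+1)}$ in the supremum norm on $\bR^d$, uniformly over all rotations and even over all well-conditioned mixing matrices. The earlier results of Lepski and Rebelles concern the pointwise risk, $d=2$, symmetric marginals and finite, well-separated sets of rotations.
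\end{abstract}

\section{Introduction}

Fix $d\ge2$ and $\varkappa\in(0,1]$. Let $\mW_\varkappa$ be the set of $d\times d$ matrices $W$ whose rows $w_1,\dots,w_d$ are unit vectors and which satisfy $|\det W|\ge\varkappa$. By Hadamard's inequality $|\det W|\le1$, and $\mW_1$ is the orthogonal group $O(d)$. We observe independent copies $X_1,\dots,X_n$ of
\[
X=W^{-1}\xi ,
\]
where $W\in\mW_\varkappa$ is unknown and the coordinates of $\xi$ are independent with unknown densities $g_1,\dots,g_d$. The density to be estimated is
\begin{equation}\label{eq:model}
f(y)=|\det W|\prod_{k=1}^d g_k(w_k^Ty),\qquad y\in\bR^d .
\end{equation}
For $p\in[1,\infty)$ and $x\in\bR^d$ we use the pointwise and the uniform risks
\[
\cR_{n,x}[\widehat f,f]=\big(\bE_f|\widehat f(x)-f(x)|^p\big)^{1/p},\qquad
\cR_{n,\infty}[\widehat f,f]=\big(\bE_f\|\widehat f-f\|_\infty^p\big)^{1/p}.
\]

Let $\mb>0$ be an arbitrary upper bound for the smoothness and put $m=\lfloor\mb\rfloor+1$. For a function $\phi$ on $\bR$ or $\bR^d$ write $\tau_t\phi=\phi(\cdot+t)$ and $D_t=(I-\tau_t)^m$.

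\begin{definition}
Let $\beta\in(0,\mb]$, $L>0$ and $\emptyset\ne\cQ\subseteq\mW_\varkappa$. The class $\cG(\beta,L)$ consists of the continuous probability densities $g$ on $\bR$ such that $\|g\|_\infty\le L$ and $\|D_tg\|_\infty\le L|t|^\beta$ for $|t|\le1$. The class $\cF(\beta,L,\cQ)$ consists of the densities \eqref{eq:model} with $W\in\cQ$ and $g_1,\dots,g_d\in\cG(\beta,L)$.
\end{definition}

We write $\cF^{\rm s}(\beta,L,\cQ)$ for the class obtained when the $g_k$ are instead symmetric densities from the H\"older ball $\bH(\beta,L)$, which is defined below. One has $\cF^{\rm s}(\beta,L,\cQ)\subseteq\cF(\beta,2^mL,\cQ)$. Our lower bound is proved on the smaller class and our upper bounds on the larger one.

Lepski and Rebelles \cite{LR} studied the pointwise risk on $\cF^{\rm s}(\beta,L,\cQ)$ for $d=2$. They found the minimax rate $(\ln(\card\cQ)/n)^{\beta/(2\beta+1)}$ when $\cQ$ is a finite set of at least two rotations whose axes are separated by $(\ln n/n)^{1/(4\beta+2)}$ or more. For such sets, with $\mb$ in place of $\beta$ in the separation condition, they also constructed an adaptive estimator. This separation is about the square root of the relevant bandwidth, so their nets are too coarse to approximate a general rotation.

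We answer two questions. The first is to find the minimax rate for an arbitrary set $\cQ\subseteq O(d)$, in any dimension and without symmetry. Theorems \ref{th:lb} and \ref{th:minimax} show that it is determined by the capacity of the set of axes of $\cQ$ at a single scale. The second is whether one estimator can be optimal when nothing is known about the rotation or about $(\beta,L)$. Theorem \ref{th:adapt} provides such an estimator. Its error is controlled at all points of $\bR^d$ simultaneously, and $W$ need not be orthogonal. We make no assumption on moments, on positivity of $f$ or on identifiability of $W$.

\paragraph{Historical notes.}
The principle that structure should reduce the effective dimension is due to Stone \cite{Stone}. Independence in a known coordinate system was treated by Lepski \cite{L13} for the uniform risk and by Rebelles \cite{Reb} for the pointwise risk. Model \eqref{eq:model} is the model of independent component analysis. Samarov and Tsybakov \cite{ST} estimate $W$ first and obtain the univariate rate in any dimension, under identifiability, moment and additional smoothness conditions. As explained in \cite{LR}, their bound is not uniform over the class. Log-concave marginals were studied in \cite{SY,KCR}. In regression, a logarithmic price for unknown directions was established in \cite{LS} for a single index, and lower bounds for several indices were recently obtained in \cite{Ser}. The closest work is \cite{LR}, and we know of no later extension of its results.

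Several of our tools are borrowed. Minimum distance estimation over a class of sets goes back to Yatracos \cite{Yat}; see \cite{Mai} for a related approach to the uniform risk. Two structures are compared by composing commuting smoothing operators, as in Goldenshluger and Lepski \cite{GL}. The use of one linear statistic for each pair of models follows Cai and Low \cite{CL}. Lemma \ref{lem:cross} uses Smolyak's construction \cite{Smo}, and Lemma \ref{lem:DS} is a quantitative form of the finite difference proof of the Darmois--Skitovich theorem \cite{KLR}. Linearization around a pilot estimator is a standard semiparametric device.

The main new step is to apply the composed operators to $\ln f$, which is a sum of ridge functions, and to keep the resulting bounds uniform as $f(x)\to0$.

\paragraph{Definitions and notations.}
Let $\beta=r+s$ with an integer $r\ge0$ and $s\in(0,1]$. The ball $\bH(\beta,L)$ consists of the functions $g$ with $\|g^{(j)}\|_\infty\le L$ for $0\le j\le r$ and $\|\tau_tg^{(r)}-g^{(r)}\|_\infty\le L|t|^s$ for all $t$. We write $|\cdot|$ for the Euclidean norm of a vector and for the volume of a set.

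For unit vectors put $\dist(w,w')=|w-w'|\wedge|w+w'|$. Let $N(\cQ,\theta)$ be the largest number of vectors at mutual distance at least $\theta$ that can be found among all rows of all matrices of $\cQ$. Set
\[
\mn(\cQ,\theta)=1+\ln N(\cQ,\theta),\qquad \mn_n=\mn\big(\cQ,n^{-\frac1{2\beta+1}}\big).
\]
By comparison of volumes, a ball of radius $\theta'\ge\theta$ contains at most $C(\theta'/\theta)^d$ points at mutual distance at least $\theta$. Consequently
\begin{equation}\label{eq:doubling}
\mn(\cQ,\theta')\le\mn(\cQ,\theta)\le\mn(\cQ,\theta')+d\ln(\theta'/\theta)+C,\qquad 1\le\mn_n\le C\ln n .
\end{equation}

The positive constants $c,C,n_0$, and those implied by $\asymp$, may change from line to line. They depend only on $d,\varkappa,\mb,p,\beta,L$, and in the lower bound also on $x$. They never depend on $\cQ$, which may therefore vary with $n$.

\section{Main results}

\subsection{Lower bound}

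\begin{theorem}\label{th:lb}
Let $\beta>0$, $L>0$, $p\ge1$ and $x\in\bR^d$. For all $n\ge n_0$ and every nonempty $\cQ\subseteq O(d)$,
\[
\inf_{\widehat f}\ \sup_{f\in\cF^{\rm s}(\beta,L,\cQ)}\cR_{n,x}[\widehat f,f]\ge c\,(\mn_n/n)^{\frac\beta{2\beta+1}},
\]
where the infimum is over all estimators.
\end{theorem}

As in \cite{LR}, the proof perturbs a Gaussian density along different axes. Counting the close pairs of axes makes a separation condition unnecessary.

\subsection{Adaptive selection rule}

Let $P^{(1)}$ and $P^{(2)}$ be the empirical measures of the first $\lfloor n/2\rfloor$ observations and of the remaining ones. We identify a density with its distribution. For a class $\cA$ of Borel sets put
\[
\Delta_\cA(P,P')=\sup_{A\in\cA}\big|\sqrt{P(A)}-\sqrt{P'(A)}\big| .
\]
Let $\cP$ be the class of intersections of at most $2d$ closed half-spaces, and set
\[
\delta=\big(48(d+1)(2d+1+p)\,n^{-1}\ln n\big)^{1/2},\qquad \e(b)=\delta^{\frac{2b}{2b+1}} .
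\]

Given a class $\cA$ and a measure $P$, we define a density ${\rm Sel}(\cA,P)$ as follows. Call a pair
\[
(b,\Lambda)\in\{\mb/n,2\mb/n,\dots,\mb\}\times\{1,\dots,n\}
\]
\emph{accepted} if some $f'\in\cF(b,\Lambda,\mW_\varkappa)$ satisfies $\Delta_\cA(f',P)<\delta/2$. Take an accepted pair which minimizes $\Lambda\e(b)$, and let ${\rm Sel}(\cA,P)$ be a corresponding $f'$. If no pair is accepted, take the standard Gaussian density.

We apply this rule twice. The second time, the polyhedra are intersected with the level sets of the first estimate:
\[
\tf={\rm Sel}(\cP,P^{(1)}),\qquad
\widetilde\cP=\big\{A\cap\{\tf\le s\}:\ A\in\cP,\ 0<s\le\infty\big\},\qquad
\widehat f={\rm Sel}(\widetilde\cP,P^{(2)}).
\]
Here and in the next subsection all criteria are continuous in $f'$ for the $\mathbb L_1$ norm, and the suprema can be restricted to sets with rational parameters. All choices are therefore made measurably by taking the first suitable term of a fixed $\mathbb L_1$-dense sequence in the class concerned.

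\begin{theorem}\label{th:adapt}
Let $p\ge1$, $\mb>0$ and $\varkappa\in(0,1]$. For all $\beta\in(0,\mb]$, $L>0$ and $n\ge n_0$,
\[
\sup_{f\in\cF(\beta,L,\mW_\varkappa)}\cR_{n,\infty}[\widehat f,f]\le C\,(\ln n/n)^{\frac\beta{2\beta+1}} .
\]
\end{theorem}

For the group of all rotations $\mn_n\asymp\ln n$. By Theorem \ref{th:lb}, the estimator $\widehat f$ is thus minimax in order, for both risks and for all $(\beta,L)$, whenever $SO(d)\subseteq\cQ\subseteq\mW_\varkappa$. Once the rotation is unknown, neither adaptation to the smoothness nor uniformity in $x$ changes the rate. Note also that $\widehat f$ is itself a density of the form \eqref{eq:model}.

\subsection{Minimax selection rule}\label{sec:minimax}

Now $\beta$, $L$, $\cQ$ and $x$ are given. Put
\[
\alpha=\frac12\Big(\frac\beta{\beta+1}+(\beta\wedge1)\Big),\qquad
\gamma=\frac12\Big(1+\frac1\beta-\frac1\alpha\Big),\qquad \nu=\frac\alpha{14}.
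\]
Then $\beta/(\beta+1)<\alpha<\beta\wedge1$ and $0<\gamma<1/2$. Let $\mathbf c>0$ be the small constant fixed in Section \ref{sec:prop2}.

\paragraph{Test functions.}
Let $h\in(0,1)$ and let $\tf$ be a continuous function with $\tf(x)>0$. Set
\[
\lambda=1\vee\lceil\ln(1/\tf(x))\rceil,\qquad \rho=e^{-\lambda},\qquad \eta=h\rho^{-1/\beta}.
\]
Let $\overline\cQ$ be a smallest subset of $\cQ$ such that for every $W\in\cQ$ there is $\overline W\in\overline\cQ$ with $\max_k\dist(w_k,\overline w_k)\le\mathbf ch\rho$. A \emph{frame} is a pair $(\overline W,a)$ with
\[
\overline W\in\overline\cQ,\qquad a\in\{1,2^{-1},2^{-2},\dots\}^d,\qquad a_1\cdots a_d\ge\mathbf c\rho^{1/\alpha}\lambda^{-d}.
\]
It determines the parallelepipeds
\[
R_k=\big\{y:\ |\overline w_k^Ty|\le\eta a_k,\ \ |\overline w_j^Ty|\le a_j\text{ for }j\ne k\big\},\qquad k=1,\dots,d .
\]
Given two frames, possibly equal, let $U_1,\dots,U_{2d}$ be independent and uniformly distributed on their $2d$ parallelepipeds. Define a kernel $\psi$ by requiring, for bounded measurable $\phi$,
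\begin{equation}\label{eq:psi}
\int\psi\phi=\phi(0)-\bE\big[D_{U_1}\cdots D_{U_{2d}}\phi\,(0)\big].
\end{equation}
Let $\Psi$ be the finite set of all these kernels, and put
\[
\varphi_\psi(y)=\frac{\rho\,\psi(y-x)}{\tf(y)}\,\mathbf 1\{\tf(y)\ge\mathbf c\rho\},\qquad\psi\in\Psi .
\]

\paragraph{The estimator.}
Let $\cC=\{f'\in\cF(\beta,L,\cQ):\Delta_\cP(f',P^{(1)})<\delta/2\}$. If $\cC$ is empty, put $\breve f=0$. Otherwise choose $\tf\in\cC$ using only $P^{(1)}$. If $\tf(x)\le\e(\beta)^\nu$, put $\breve f=\tf$. In the remaining case, form the test functions with $h=(\mn_n/n)^{1/(2\beta+1)}$, set
\[
T(f')=\max_{\psi\in\Psi}\Big|\int\varphi_\psi\,\rd P^{(2)}-\int\varphi_\psi f'\Big|,
\]
and choose $\breve f\in\cC$ with $T(\breve f)<\inf_\cC T+1/n$.

\begin{theorem}\label{th:minimax}
Let $p\ge1$, $\beta\in(0,\mb]$, $L>0$ and $\varkappa\in(0,1]$. For all $n\ge n_0$, all $x\in\bR^d$ and every nonempty $\cQ\subseteq\mW_\varkappa$,
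\[
\sup_{f\in\cF(\beta,L,\cQ)}\cR_{n,x}[\breve f,f]\le C\,(\mn_n/n)^{\frac\beta{2\beta+1}} .
\]
\end{theorem}

$\mathbf{1^0}.$ By Theorems \ref{th:lb} and \ref{th:minimax}, for every nonempty $\cQ\subseteq O(d)$ the minimax pointwise risk is of order $(\mn_n/n)^{\beta/(2\beta+1)}$, both on $\cF$ and on $\cF^{\rm s}$. If $\cQ$ does not depend on $n$, the univariate rate is attainable exactly when $\cQ$ is finite. Intermediate rates also occur. For the plane rotations through the angles $2^{-j}$, $j\ge1$, the rate is $(\ln\ln n/n)^{\beta/(2\beta+1)}$.

$\mathbf{2^0}.$ For the separated sets of \cite{LR} one has $\mn_n=1+\ln(2\card\cQ)$. Thus Theorem \ref{th:minimax} contains their minimax rate, and Theorem \ref{th:adapt} contains their adaptive rate. Their proof rests on a commutation identity for a $U$-statistic, which uses plane geometry and symmetry. The operators in \eqref{eq:psi} commute because they are combinations of translations.

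$\mathbf{3^0}.$ The results concern rates in $n$. We do not track the dependence of the constants on $L$ or $d$, and we do not claim that the estimators can be computed efficiently. For a general set of non-orthogonal matrices, Theorem \ref{th:minimax} is only an upper bound.

\section{Proofs of Theorems \ref{th:lb}--\ref{th:minimax}}

Throughout the proofs $n\ge n_0$.

\subsection{Proof of Theorem \ref{th:lb}}

$\mathbf{1^0}.$ Put $h_0=n^{-1/(2\beta+1)}$ and $h=(\mn_n/n)^{1/(2\beta+1)}\le1$. Choose rows $z_1,\dots,z_N$ of matrices of $\cQ$ at mutual distance at least $h_0$, where $N=e^{\mn_n-1}$. Let $g_0$ be a centred Gaussian density whose variance is so large that $g_0\in\bH(\beta,L/2)$. Let $\omega$ be an even $C^\infty$ function supported by $[-1,1]$, with $\int\omega=0$, $\omega(0)=1$ and $\omega\ge-1/2$. For a small constant $a>0$ and $j=1,\dots,N$ define
\[
\omega_j(t)=\omega\Big(\frac{t-z_j^Tx}h\Big)+\omega\Big(\frac{t+z_j^Tx}h\Big),\qquad f_0(y)=\prod_{k=1}^dg_0(y_k),
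\]
\[
f_j(y)=f_0(y)\Big[1+ah^\beta\frac{\omega_j}{g_0}(z_j^Ty)\Big].
\]
We have $h^\beta\omega_j\in\bH(\beta,C)$, and $g_0\ge c$ on the support of $\omega_j$. For small $a$, therefore, $g_0+ah^\beta\omega_j$ is a symmetric density in $\bH(\beta,L)$. Since $f_0$ is invariant under $O(d)$, all of $f_0,\dots,f_N$ belong to $\cF^{\rm s}(\beta,L,\cQ)$. As $\omega_j(z_j^Tx)\ge1/2$, we have $f_j(x)-f_0(x)\ge2s$ with $s=cah^\beta$.

$\mathbf{2^0}.$ The support of $\omega_j$ has length at most $4h$. Under $f_0$, the density of $z_j^TX$ is at most $C$. For $j\ne k$ the density of $(z_j^TX,z_k^TX)$ is at most $C(1-(z_j^Tz_k)^2)^{-1/2}\le C/\dist(z_j,z_k)$. Using $\int\omega_j=0$ and $nh^{2\beta+1}=\mn_n$, we get for all $j,k\ge1$
\[
\Big(\int\frac{f_jf_k}{f_0}\Big)^n\le\exp\Big\{Ca^2\mn_n\Big(1\wedge\frac h{\dist(z_j,z_k)}\Big)\Big\}.
\]
Here $C$ does not depend on $a$, and we take $a$ so small that $Ca^2\le1/2$. Since $h\mn_n/h_0\le\mn_n^2$, for each $j$ at most $C\mn_n^{2d}$ indices $k$ satisfy $\dist(z_j,z_k)\le h\mn_n$. Hence $Z_n=N^{-1}\sum_{j=1}^N\prod_{i=1}^n(f_j/f_0)(X_i)$ satisfies
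\[
\bE_{f_0}Z_n^2\le e^{1/2}+CN^{-1}\mn_n^{2d}e^{\mn_n/2}\le C_1
\]
for a constant $C_1$.

$\mathbf{3^0}.$ Given an estimator, let $B=\{|\widehat f(x)-f_0(x)|\ge s\}$. If $\bP_{f_0}(B)\ge1/(4C_1)$, its risk at $f_0$ is at least $cs$. Otherwise the Cauchy--Schwarz inequality gives $N^{-1}\sum_j\bP_{f_j}(B)\le1/2$. Then for some $j$ we have $|\widehat f(x)-f_j(x)|\ge s$ with $\bP_{f_j}$-probability at least $1/2$. \qed

\subsection{Proofs of Theorems \ref{th:adapt} and \ref{th:minimax}}

Both proofs rely on deterministic results, which we state here and prove in Sections \ref{sec:lemmas} and \ref{sec:props}. Write $\cF(\beta,L)=\cF(\beta,L,\mW_\varkappa)$ and $\e=\e(\beta)$. The exponents used in those sections are continuous in $\beta$. All constants, including $n_0$ and the exponent $\nu'$ below, are therefore uniform for $\beta$ in a compact subset of $(0,\mb]$.

The first result says that the selected density is as regular as the true one.

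\begin{lemma}\label{lem:select}
Let $f\in\cF(\beta,L)$ and $f'\in\cF(b,\Lambda)$, where $L,\Lambda\ge1$. Assume that $\Lambda\e(b)\le L\e(\beta)$ and $\Delta_\cP(f,f')\le\delta$. Then $\beta^*=\beta\wedge b$ satisfies $\beta^*\ge\beta/2$ and $\e(\beta)\le\e(\beta^*)\le L\e(\beta)$. Moreover $f,f'\in\cF(\beta^*,C)$, where $C$ does not depend on $(b,\Lambda)$.
\end{lemma}

Polyhedra alone give the desired rate up to a logarithm, and they give a better rate where the density is polynomially small.

\begin{proposition}\label{prop:pilot}
There is a constant $\nu'>0$ such that for all $f,f'\in\cF(\beta,L)$ with $\Delta_\cP(f,f')\le\delta$:
\begin{enumerate}
\item[(i)] $\|f-f'\|_\infty\le C\e\ln^{2d}n$;
\item[(ii)] $|f(x)-f'(x)|\le\e^{1+\nu'}$ at every $x$ with $f'(x)\le2\e^\nu$.
\end{enumerate}
\end{proposition}

At the other points the test functions remove the logarithm.

\begin{proposition}\label{prop:log}
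Let $\cQ\subseteq\mW_\varkappa$ and $\e^{5/4}\le h^\beta\le\e^{3/4}$, and let $\tf$ be continuous with $\tf(x)>\e^\nu$. In the notation of Section \ref{sec:minimax}:
\begin{enumerate}
\item[(i)] One has $\rho\ge h^{\beta/2}$ and $\ln(2\card\Psi)\le C\lambda\mn(\cQ,h)$. Each $\psi\in\Psi$ has the form $\int|R|^{-1}\mathbf 1_R\,\pi_\psi(\rd R)$, where $\pi_\psi$ is a signed measure of total variation at most $C$, carried by parallelepipeds with $|R|\ge ch\rho^{1-\gamma}$.
\item[(ii)] Let $f,f'\in\cF(\beta,L,\cQ)$ satisfy $\|f-\tf\|_\infty\vee\|f'-\tf\|_\infty\le\e^{3/4}$. Then there is $\psi\in\Psi$ such that $\mathbf c\rho\le\tf\le C\rho$ on $x+R$ for $|\pi_\psi|$-almost all $R$, and
\[
|f(x)-f'(x)|\le Ch^\beta+C\Big|\int\varphi_\psi(f-f')\Big| .
\]
\end{enumerate}
\end{proposition}

We shall often use the elementary implication
\begin{equation}\label{eq:basic}
\Delta_\cA(f,f')\le\delta\quad\Longrightarrow\quad\Big|\int_A(f-f')\Big|\le2\delta\Big(\int_Af\Big)^{1/2}+\delta^2\quad\text{for all }A\in\cA .
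\end{equation}

We also need the relative deviation inequalities of Vapnik and Chervonenkis \cite[Theorem 5.1]{BBL}. Let $P_k$ be the empirical measure of $k$ observations from $P$, and let $\mathbb S_\cA$ be the shatter coefficient of $\cA$. Then each of
\[
\sup_{A\in\cA}\frac{P(A)-P_k(A)}{\sqrt{P(A)}},\qquad\sup_{A\in\cA}\frac{P_k(A)-P(A)}{\sqrt{P_k(A)}}
\]
exceeds $t$ with probability at most $4\mathbb S_\cA(2k)e^{-kt^2/4}$. Since $|\sqrt a-\sqrt b|\le|a-b|/\sqrt{a\vee b}$, the event $\Delta_\cA(P,P_k)\ge t$ has probability at most $8\mathbb S_\cA(2k)e^{-kt^2/4}$.

Half-spaces have Vapnik--Chervonenkis dimension $d+1$, and the level sets of $\tf$ are nested. By Sauer's lemma both $\cP$ and $\widetilde\cP$ satisfy $\mathbb S(k)\le(k+1)^{(2d+1)(d+1)}$. Each subsample contains at least $n/3$ observations. Conditioning on $P^{(1)}$ in the second term, we obtain
\begin{equation}\label{eq:VC}
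\bP_f\big\{\Delta_\cP(f,P^{(1)})\ge\delta/2\big\}+\bP_f\big\{\Delta_{\widetilde\cP}(f,P^{(2)})\ge\delta/2\big\}\le Cn^{-p(d+1)} .
\end{equation}
The density $f$ and both estimators are bounded by $n^d$, so these events contribute at most $C/n$ to the risks.

\subsubsection{Proof of Theorem \ref{th:adapt}}

$\mathbf{1^0}.$ Round $\beta$ down to the grid and $L$ up to an integer. This enlarges the class and multiplies $\e(\beta)$ by at most $2$. We may thus assume that $(\beta,L)$ is a grid point. We work outside the two events in \eqref{eq:VC}.

The pair $(\beta,L)$ is then accepted at both stages, and $\Delta_\cP(f,\tf)\le\delta$, $\Delta_{\widetilde\cP}(f,\widehat f)\le\delta$. Since $\cP\subseteq\widetilde\cP$, Lemma \ref{lem:select} and Proposition \ref{prop:pilot}(i) give
\[
\|\tf-f\|_\infty+\|\widehat f-f\|_\infty\le C\e(\beta)\ln^{2d}n .
\]
Lemma \ref{lem:select} also provides $\beta^*\in[\beta/2,\beta]$ with $f,\widehat f\in\cF(\beta^*,C)$ and $\e(\beta^*)\asymp\e(\beta)$. From now on we apply the propositions to this class, with $\e=\e(\beta^*)$ and $h=\delta^{2/(2\beta^*+1)}$. Thus $h^{\beta^*}=\delta h^{-1/2}=\e$, and both $f$ and $\widehat f$ are within $\e^{3/4}$ of $\tf$.

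$\mathbf{2^0}.$ Let $x\in\bR^d$ be arbitrary. If $\tf(x)\le\e^\nu$, then $\widehat f(x)\le2\e^\nu$, and Proposition \ref{prop:pilot}(ii) gives $|\widehat f(x)-f(x)|\le\e$.

Otherwise take $\psi$ from Proposition \ref{prop:log}(ii), with $\cQ=\mW_\varkappa$ and $f'=\widehat f$. On each of the sets $x+R$ we have $f\le C\rho$ and
\[
\frac1{\tf(y)}=\int_{\mathbf c\rho}^\infty\mathbf 1\{\tf(y)\le s\}\,\frac{\rd s}{s^2}.
\]
The sets $(x+R)\cap\{\tf\le s\}$ belong to $\widetilde\cP$, and $|R|\ge ch\rho$. Therefore \eqref{eq:basic} and $\rho\ge\e^{1/2}$ yield
\[
\frac\rho{|R|}\Big|\int_{x+R}\frac{f-\widehat f}{\tf}\Big|\le C\Big(\delta\sqrt{\frac\rho{|R|}}+\frac{\delta^2}{|R|}\Big)\le C\Big(\e+\frac{\e^2}\rho\Big)\le C\e .
\]
Integration against $|\pi_\psi|$ gives $|\int\varphi_\psi(f-\widehat f)|\le C\e$, whence $|\widehat f(x)-f(x)|\le C\e$. The event on which this holds does not depend on $x$, and the theorem follows. \qed

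\subsubsection{Proof of Theorem \ref{th:minimax}}

$\mathbf{1^0}.$ Condition on $P^{(1)}$. By \eqref{eq:VC} we may assume that $f\in\cC$. By \eqref{eq:doubling} we have $c\e/\ln n\le h^\beta\le C\e$, so $h$ lies in the range of Proposition \ref{prop:log}. If $\tf(x)\le\e^\nu$, Proposition \ref{prop:pilot}(ii) bounds the error by $\e^{1+\nu'}\le h^\beta$.

Suppose that $\tf(x)>\e^\nu$. By Proposition \ref{prop:pilot}(i), every element of $\cC$ is within $\e^{3/4}$ of $\tf$. Proposition \ref{prop:log}(ii) and the definition of $\breve f$ give
\begin{equation}\label{eq:oracle}
|\breve f(x)-f(x)|\le C\big[h^\beta+T(f)+T(\breve f)\big]\le C\big[h^\beta+2T(f)+1/n\big].
\end{equation}

$\mathbf{2^0}.$ By Proposition \ref{prop:log}(i), $\|\psi\|_1\le C$ and $\|\psi\|_\infty\le C\rho^{\gamma-1}/h$. On $\{\tf\ge\mathbf c\rho\}$ we have $f\le2\tf$, because $\rho\ge\e^\nu/e$. Hence, for every $\psi\in\Psi$,
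\[
\|\varphi_\psi\|_\infty\le\frac C{h\rho},\qquad\int\varphi_\psi^2f\le C\rho\|\psi\|_1\|\psi\|_\infty\le\frac{C\rho^\gamma}h .
\]
Furthermore $\ell:=\ln(2\card\Psi)\le C\lambda\mn_n=C\lambda nh^{2\beta+1}$. Apply Bernstein's inequality and the union bound to the second subsample, and integrate the tail. This gives
\[
\big(\bE_f[T(f)^p\mid P^{(1)}]\big)^{1/p}\le C\Big(\sqrt{\frac{\rho^\gamma\ell}{nh}}+\frac\ell{nh\rho}\Big)\le Ch^\beta\Big(\sqrt{\lambda\rho^\gamma}+\frac{\lambda h^\beta}\rho\Big).
\]
The last bracket is bounded, since $\rho=e^{-\lambda}$ and $h^\beta\le\rho^2$. Together with \eqref{eq:oracle} this proves the theorem. \qed

\section{Proof of Lemma \ref{lem:select} and further lemmas}\label{sec:lemmas}

In this section and the next we may assume $L\ge1$. We fix representations \eqref{eq:model} of $f$ and $f'$, and mark the objects attached to $f'$ with a prime. Let $v_1,\dots,v_d$ be the columns of $W^{-1}$. Then $|v_k|\le1/\varkappa$, and a translation along $v_k$ changes only the $k$th factor of $f$. Put
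\[
c_{lk}=w_l'^{\,T}v_k,\qquad c'_{kl}=w_k^Tv'_l,\qquad\text{so that}\qquad w'_l=\sum_kc_{lk}w_k,\qquad w_k=\sum_lc'_{kl}w'_l .
\]
In particular $\max_k|c_{lk}|\ge1/d$ for every $l$.

For a scalar or a vector $t$ set $A_t=I-\frac12\int_{-1}^1D_{st}\,\rd s$. This is a linear combination, with coefficients depending only on $m$, of the averages over the segments $[-it,it]$, $i=1,\dots,m$. Any $g\in\cG(\beta,L)$ satisfies $\|D_tg\|_\infty\le2^mL|t|^\beta$ for all real $t$, and so $\|g-A_tg\|_\infty\le C|t|^\beta$.

\begin{proof}[Proof of Lemma \ref{lem:select}]
If $b\le\beta$, then $\e(b)\ge\e(\beta)$, so $\Lambda\le L$ and $\e(b)\le L\e(\beta)$. The last inequality forces $b\ge\beta/2$ for $n\ge n_0$. Both densities belong to $\cF(b,L)$.

Let $b>\beta$ and put $h=\delta^{2/(2\beta+1)}$. Then $\Lambda h^b\le\Lambda\e(b)\le Lh^\beta$, and therefore
\begin{equation}\label{eq:fine}
\|D_tg'_l\|_\infty\le\Lambda|t|^b\le L|t|^\beta,\qquad|t|\le h .
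\end{equation}
Under $f'$ the variable $w_l'^{\,T}X$ has density $g'_l$. Under $f$ it equals $\sum_kc_{lk}\xi_k$. Its density $q$ is then a mixture of translates of $|c_{lk}|^{-1}g_k(\cdot/c_{lk})$, where $k$ is chosen with $|c_{lk}|\ge1/d$. Hence $q\in\cG(\beta,C)$. Slabs belong to $\cP$, so \eqref{eq:basic} gives
\[
\|A_h(q-g'_l)\|_\infty\le C(\delta h^{-1/2}+\delta^2h^{-1})\le Ch^\beta .
\]
Together with \eqref{eq:fine} this implies $\|q-g'_l\|_\infty\le Ch^\beta$. It follows that $\|g'_l\|_\infty\le C$ and that $\|D_tg'_l\|_\infty\le\|D_tq\|_\infty+Ch^\beta\le C|t|^\beta$ for $|t|\ge h$. Thus $g'_l\in\cG(\beta,C)$.
\end{proof}

We recall two classical facts about a compact interval $\cJ$; see \cite{DL}. By Whitney's theorem, a continuous function $\phi$ on $\cJ$ differs from some polynomial of degree less than $k$ by at most
\[
C_k\sup\big\{|(I-\tau_t)^k\phi(s)|:\ s,\,s+kt\in\cJ\big\}.
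\]
By Markov's inequality, a polynomial $q$ of degree at most $k$ satisfies $\sup_\cJ|q'|\le2k^2|\cJ|^{-1}\sup_\cJ|q|$.

\begin{lemma}\label{lem:uni}
Let $g\in\cG(\beta,L)$. Then $|g(s+t)-g(s)|\le C|t|^\alpha$ for all $s,t$. Moreover, there is a constant $c_0\in(0,1]$ such that, whenever $g(s)>0$, the radius $r=c_0g(s)^{1/\alpha}$ is at most $1$ and
\[
\frac12\le\frac{g(s+t)}{g(s)}\le2\quad\text{for }|t|\le r,\qquad\quad|D_t\ln g(s)|\le C\Big(\frac{|t|}r\Big)^\beta\quad\text{for }m|t|\le r .
\]
\end{lemma}

\begin{proof}
Take $s=0$. For $i\ge0$, Whitney's theorem gives a polynomial $q_i$ of degree less than $m$ with $|g-q_i|\le C2^{-i\beta}$ on $\cJ_i=[-2^{-i},2^{-i}]$. For $1\le j<m$ put $\theta_j=\alpha\vee(j\beta/m)$, so that $\theta_j\le\beta$ and $\theta_j<j$. Markov's inequality, applied to $q_0$ and to the differences $q_k-q_{k-1}$, shows that
\[
\sup_{\cJ_i}|q_i^{(j)}|\le C\sum_{k=0}^i2^{k(j-\beta)}\le C2^{i(j-\theta_j)} .
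\]
Taking $j=1$ and $2^{-i-1}<|t|\le2^{-i}$ proves the first assertion for $|t|\le1$ (if $m=1$, the $q_i$ are constant). For $|t|>1$ it follows from $g\le L$.

Choose $c_0$ so small that $r\le1$, that $|g-g(0)|\le g(0)/4$ on $[-2r,2r]$, and that $|g-q_i|\le g(0)/4$ on $\cJ_i$ whenever $2^{-i}\le2r$. This gives the bound on the ratio.

Let $0<m|t|\le r$ and take $z=2^{-i}$ with $z/2<m|t|\le z$. Then $z\le2r$, and on $\cJ_i$ we have $g\wedge q_i\ge g(0)/2\ge r^\alpha/2$. Consequently, on $\cJ_i$,
\[
|\ln g-\ln q_i|\le C(z/r)^\beta,\qquad|q_i^{(j)}/q_i|\le Cz^{-j}(z/r)^{\theta_j}\le Cz^{-j}(z/r)^{j\beta/m}.
\]
The $m$th derivative of $\ln q_i$ is a linear combination of products of ratios $q_i^{(j)}/q_i$ whose orders $j$ add up to $m$. It is therefore bounded by $Cz^{-m}(z/r)^\beta$. Hence $|D_t\ln g(0)|\le C(z/r)^\beta$.
\end{proof}

The next lemma compares two densities at the origin by means of averages over parallelepipeds.

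\begin{lemma}\label{lem:cross}
Let $f,f'\in\cF(\beta,L)$ and $\Delta_\cP(f,f')\le\delta$. Given radii $r_k,r'_k\in(0,1]$, put $E=\{y:|w_k^Ty|\le r_k\text{ for all }k\}$, define $E'$ likewise, and let $G=m(E+E')$. Suppose that $f\le S$ on $G$, that $|E|\wedge|E'|\ge V$, and that
\[
\prod_{k=1}^d\Big(r_k^\beta+\sup_{y\in G}g_k(w_k^Ty)\Big)\le B,
\]
with the same bound for the primed objects. Then for every integer $J\ge0$,
\[
|f(0)-f'(0)|\le C(J+1)^{2d}\Big[B2^{-J\beta}+\delta\sqrt{S2^J/V}+\delta^22^J/V\Big].
\]
\end{lemma}

\begin{proof}
Write $A_{k,j}=A_{2^{-j}r_kv_k}$ for $j\ge0$ and $A_{k,-1}=0$. Put
\[
H=\sum_{j_1+\dots+j_d\le J}\ \prod_{k=1}^d(A_{k,j_k}-A_{k,j_k-1}),
\]
where the $j_k$ are nonnegative integers, and define $H'$ likewise. Then $H\phi(y)$ is a linear combination of averages of $\phi$ over parallelepipeds which lie in $y+mE$ and have volume at least $2^{-J}|E|$. The absolute values of the coefficients add up to at most $C(J+1)^d$. With $u=f-f'$, inequality \eqref{eq:basic} gives
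\[
\sup_{mE'}|Hu|+\sup_{mE}|H'u|\le C(J+1)^d\Big[\delta\sqrt{S2^J/V}+\delta^22^J/V\Big].
\]

The operator $A_{k,j}$ acts only on the $k$th factor of $f$. The term with index $(j_1,\dots,j_d)$, applied to $f$, is therefore bounded on $mE'$ by $CB2^{-\beta(j_1+\dots+j_d)}$. The sum of these terms over all indices equals $f$. The same holds for $f'$, so
\[
\sup_{mE'}|(I-H)f|+\sup_{mE}|(I-H')f'|\le C(J+1)^dB2^{-J\beta}.
\]
Since $H$ and $H'$ are convolutions, they commute, and
\[
u=(H+H'-H'H)u+(I-H')(I-H)f-(I-H)(I-H')f' .
\]
Evaluating this identity at the origin and using the two bounds proves the lemma.
\end{proof}

Each of two close densities has its own box on which its factors are almost constant. The intersection of the two boxes could a priori be too small for our purposes. The last lemma shows that, after shrinking by a logarithmic factor, all the factors are almost constant on one convex set containing both boxes.

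\begin{lemma}\label{lem:DS}
Let $\lambda\ge1$ and $\rho=e^{-\lambda}$. Let $f,f'\in\cF(\beta,L)$ satisfy $f(0),f'(0)\in[\rho/2,3L^d\rho]$ and $\|f-f'\|_\infty\le\rho^{1+6/\alpha}$. Put
\[
r_k=c_0g_k(0)^{1/\alpha}/\lambda,\qquad r'_k=c_0g'_k(0)^{1/\alpha}/\lambda,
\]
and let $\Omega$ be the convex hull of the points $\pm r_kv_k$, $\pm r'_kv'_k$, $k=1,\dots,d$. Then
\[
g_k(w_k^Ty)\asymp g_k(0),\qquad g'_k(w_k'^{\,T}y)\asymp g'_k(0)\qquad\text{for all }y\in\Omega\text{ and all }k .
\]
\end{lemma}

\begin{proof}
$\mathbf{1^0}.$ By symmetry it suffices to treat the $g_k$. The interval $w_k^T\Omega$ is the longest of the intervals $[-r_k,r_k]$ and $[-r'_l|c'_{kl}|,r'_l|c'_{kl}|]$, $l=1,\dots,d$. Lemma \ref{lem:uni} covers the first one. Fix $l$ and put $\Sigma=\{tv'_l:|t|\le\lambda r'_l\}$, noting that $\lambda r'_l\le1$. We must show that, for every $k$,
\begin{equation}\label{eq:claim}
g_k(w_k^Ty)\asymp g_k(0),\qquad y\in\lambda^{-1}\Sigma .
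\end{equation}

By Lemma \ref{lem:uni}, $\rho/4\le f'\le C\rho$ on $\Sigma$, and hence $f\asymp\rho$ on $\Sigma$. All factors are at most $L$, so each factor of $f$ and of $f'$ is at least $c\rho$ on $\Sigma$. By Lemma \ref{lem:uni} again, there is $\sigma=c\rho^{1/\alpha}\le1$ such that moving from a point of $\Sigma$ by at most $\sigma$ changes each factor by a ratio between $1/2$ and $2$. In the $\sigma$-neighbourhood of $\Sigma$ we thus have
\begin{equation}\label{eq:logclose}
|\ln f-\ln f'|\le C\rho^{-1}\|f-f'\|_\infty\le C\sigma^6 .
\end{equation}
Let $k_0$ maximize $|c_{lk}|$. Since $f\asymp f(0)$ on $\Sigma$, it is enough to prove \eqref{eq:claim} for $k\ne k_0$. If $|c'_{kl}|\le\sigma$, then $|w_k^Ty|\le\sigma$ on $\Sigma$ and \eqref{eq:claim} holds. Assume therefore that $k\ne k_0$ and $|c'_{kl}|>\sigma$.

$\mathbf{2^0}.$ Consider the vectors
\[
z_1=v_k,\qquad z_2=v'_l/c'_{kl},\qquad z_3=v_k-(c_{lk}/c_{lk_0})v_{k_0}.
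\]
They satisfy $|z_i|\le C/\sigma$ and $w_k^Tz_i=1$. Moreover $z_1\perp w_j$ for $j\ne k$, $z_2\perp w'_j$ for $j\ne l$, and $z_3\perp w'_l$. The operator $\prod_{i=1}^3(I-\tau_{tz_i})$ therefore annihilates $\ln f'$, and it maps $\ln f$ to $[(I-\tau_t)^3\ln g_k](w_k^T\cdot)$. Put $\cJ=w_k^T\Sigma$. From \eqref{eq:logclose} we obtain
\[
|(I-\tau_t)^3\ln g_k(s)|\le C\sigma^6,\qquad s\in\cJ,\quad|t|\le c\sigma^2 .
\]
Since $|\cJ|\le C$, any step within $\cJ$ can be written as $Nt$ with $|t|\le c\sigma^2$ and an integer $N\le C\sigma^{-2}$. The identity
\[
(I-\tau_{Nt})^3=\Big(\sum_{i=0}^{N-1}\tau_{it}\Big)^3(I-\tau_t)^3
\]
then shows that all third differences of $\ln g_k$ within $\cJ$ are bounded by $CN^3\sigma^6\le C$.

By Whitney's theorem, $\ln g_k$ is within $C$ of a polynomial of degree at most two on $\cJ$. This polynomial is bounded by $C\lambda$ on $\cJ$, because $c\rho\le g_k\le L$ there. By Markov's inequality its oscillation on $\lambda^{-1}\cJ$ is at most $C$. This proves \eqref{eq:claim}.
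\end{proof}

\section{Proofs of Propositions \ref{prop:pilot} and \ref{prop:log}}\label{sec:props}

The classes $\cF(\beta,L,\cQ)$ and $\cP$ are invariant under translations, so we take $x=0$. We write $u=f-f'$.

\subsection{Proof of Proposition \ref{prop:pilot}}

Put $h=\delta^{2/(2\beta+1)}$, so that $\e=h^\beta=\delta h^{-1/2}$.

\emph{First step: assertion (i).} Apply Lemma \ref{lem:cross} with all radii equal to $1$, with $S,B,V\asymp1$ and with $2^{-J}\asymp h$.

\emph{Second step: a gap between scales.} Under the hypothesis of (ii), assertion (i) gives $f(0)\vee f'(0)\le3\e^\nu$. Each of the two densities then has a factor whose value at the origin is at most $t_0=(3\e^\nu/\varkappa)^{1/d}<1$. Put
\[
K=2+d(1+1/\alpha),\qquad M=2d+2d^2+1,\qquad t_i=t_{i-1}^{1/K},\quad i=1,\dots,M .
\]
One of the $M$ intervals $(t_{i-1},t_i]$ contains none of the $M-1$ numbers $g_k(0)$, $g'_l(0)$, $|c_{lk}|$, $|c'_{kl}|$. Call this interval $(s,t]$. Then
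\begin{equation}\label{eq:gap}
s=t^K,\qquad s^d\ge\e^{1/2},\qquad\|u\|_\infty\le s,\qquad t\le t_M\le C\e^{c}.
\end{equation}
The sets $\cI=\{k:g_k(0)\le s\}$ and $\cI'=\{l:g'_l(0)\le s\}$ are nonempty. We distinguish two cases.

\emph{Third step: the small factors are not aligned.} Suppose that $|c_{lk}|>t$ for some $l\in\cI'$ and $k\notin\cI$. For $|y|\le c_0t^{1+1/\alpha}/2$ put
\[
\overline y=y-(w_l'^{\,T}y/c_{lk})\,v_k .
\]
Then $w_l'^{\,T}\overline y=0$, so $f'(\overline y)\le Cs$. In passing from $y$ to $\overline y$ only the $k$th factor of $f$ changes. Both of its arguments are at most $c_0t^{1/\alpha}\le c_0g_k(0)^{1/\alpha}$ in absolute value. By Lemma \ref{lem:uni} and \eqref{eq:gap},
\[
f(y)\le4f(\overline y)\le Cs .
\]
If instead $|c'_{kl}|>t$ for some $k\in\cI$ and $l\notin\cI'$, the same argument gives $f'\le Cs$, and hence $f\le Cs$, on the same ball.

Apply Lemma \ref{lem:cross} with all radii equal to $ct^{1+1/\alpha}$, where $c$ is so small that $G$ lies in this ball. We may take $S\asymp t^K$, $B\asymp1$ and $V\asymp t^{K-2}$. The choice $2^{-J}\asymp ht$ gives
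\begin{equation}\label{eq:case1}
|u(0)|\le C\ln^{2d}n\,\big[\e t^\beta+\e t^{1/2}+\e^2/s\big].
\end{equation}

\emph{Fourth step: the small factors are aligned.} In the remaining case $|c_{lk}|\le s$ for all $l\in\cI'$, $k\notin\cI$, and $|c'_{kl}|\le s$ for all $k\in\cI$, $l\notin\cI'$. Take $r_k=s$ for $k\in\cI$ and $r_k=1$ otherwise, and define $r'_l$ in the same way from $\cI'$. The relations $w'_l=\sum_kc_{lk}w_k$ and $w_k=\sum_lc'_{kl}w'_l$ imply $E\subseteq CE'$ and $E'\subseteq CE$. With $V_0=s^{\card\cI}$ we get
\[
|E|\asymp|E'|\asymp s^{\card\cI'}\asymp V_0,\qquad\e^{1/2}\le V_0\le t .
\]
For $k\in\cI$ and $y\in G$ we have $|w_k^Ty|\le Cs$, so $g_k(w_k^Ty)\le Cs^\alpha$ by Lemma \ref{lem:uni}. The same holds for the factors of $f'$ indexed by $\cI'$. Lemma \ref{lem:cross} therefore applies with $S,B\asymp V_0^\alpha$ and $V\asymp V_0$.

The inequality $\alpha>\beta/(\beta+1)$ means that $1-\alpha<\alpha/\beta$. Let $\mu$ be the midpoint of these two numbers. Since $\beta\mu<1$, we have $hV_0^{-\mu}\le h^{1/2}\le1$, and we may choose $2^{-J}\asymp hV_0^{-\mu}$. This gives
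\begin{equation}\label{eq:case2}
|u(0)|\le C\ln^{2d}n\,\big[\e V_0^{\alpha-\beta\mu}+\e V_0^{(\alpha-1+\mu)/2}+\e^2/V_0\big].
\end{equation}
The exponents $\alpha-\beta\mu$ and $\alpha-1+\mu$ are positive. By \eqref{eq:gap}, the brackets in \eqref{eq:case1} and \eqref{eq:case2} are at most $C\e^{1+c}$. This proves (ii) with $\nu'=c/2$. \qed

\subsection{Proof of Proposition \ref{prop:log}}\label{sec:prop2}

Put $\zeta=\e^{3/4}$. We have $\rho\ge\e^\nu/e$, $\nu<1/14$ and $\nu(1+6/\alpha)<1/2$. Hence, for $n\ge n_0$,
\begin{equation}\label{eq:sizes}
\rho\ge h^{\beta/2},\qquad\eta\le h^{1/2},\qquad2\zeta\le\rho^{1+6/\alpha},\qquad\zeta/\rho\le\e^{1/2},\qquad\zeta^2/\rho\le h^\beta .
\end{equation}

\emph{First step: assertion (i).} Let $\theta=\mathbf ch\rho/2$ and take a maximal $\theta$-separated set of rows. Assign to each matrix of $\cQ$ a $d$-tuple of points of this set which are within $\theta$ of its rows, and keep one matrix for each tuple that occurs. This shows that $\card\overline\cQ\le N(\cQ,\theta)^d$. There are at most $(C\lambda)^d$ admissible vectors $a$. By \eqref{eq:doubling},
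\[
\ln(2\card\Psi)\le C\big(\mn(\cQ,h)+\lambda\big)\le C\lambda\mn(\cQ,h).
\]

Expand the product in \eqref{eq:psi}. The term $\phi(0)$ cancels, and $\psi$ is a linear combination, with bounded coefficients, of the densities of the sums
\begin{equation}\label{eq:sums}
i_1U_1+\dots+i_{2d}U_{2d},\qquad(i_1,\dots,i_{2d})\in\{0,\dots,m\}^{2d}\setminus\{0\}.
\end{equation}
In each sum choose $k$ with $i_k\ne0$ and condition on the other vectors. The sum is then uniform on a parallelepiped whose volume is at least
\[
\eta\,\mathbf c\rho^{1/\alpha}\lambda^{-d}=\mathbf ch\rho^{1-2\gamma}\lambda^{-d}\ge ch\rho^{1-\gamma}.
\]
This defines $\pi_\psi$ and proves (i).

\emph{Second step: choice of the two frames.} In this step and the next, the constants do not depend on $\mathbf c$. By the definition of $\rho$ we have $\tf(0)\ge\rho$, and either $\tf(0)<e\rho$ or $\rho=1/e$. In view of \eqref{eq:sizes} and of the bound $f\vee f'\le L^d$, Lemma \ref{lem:DS} applies. Let $r_k$, $r'_k$ and $\Omega$ be as in that lemma. Then
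\begin{equation}\label{eq:flat}
f\asymp f'\asymp\tf\asymp\rho\quad\text{on }\Omega .
\end{equation}

Let $a_k$ be the largest power of $2$ not exceeding $r_k/(8md^2)$. Since $\prod_kg_k(0)\ge f(0)\ge\rho/2$,
\[
a_1\cdots a_d\ge c\rho^{1/\alpha}\lambda^{-d},\qquad\eta\min_ka_k\ge\eta\,a_1\cdots a_d\ge ch\rho .
\]
Let $\overline W\in\overline\cQ$ approximate $W$, and construct $(\overline W',a')$ from $f'$ in the same way. Every $y\in R_k$ satisfies $|y|\le d/\varkappa$, so
\[
|w_j^Ty|\le|\overline w_j^Ty|+\mathbf ch\rho d/\varkappa,\qquad j=1,\dots,d .
\]
We now fix $\mathbf c$ so small that $\tf\ge\mathbf c\rho$ on $\Omega$, that both pairs are frames, and that
\begin{equation}\label{eq:box}
|w_k^Ty|\le2\eta a_k,\qquad|w_j^Ty|\le2a_j\quad\text{for all }j,\qquad y\in R_k,
\end{equation}
together with the primed analogue. Let $\psi$ be the kernel of these two frames, with $U_k$ uniform on $R_k$ for $k\le d$.

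Writing $y=\sum_j(w_j^Ty)v_j$, we see from \eqref{eq:box} that $R_k\subseteq\Omega/(4md)$. The same holds for the second frame. All the sums \eqref{eq:sums} therefore lie in $\Omega$, and so do the parallelepipeds carrying $\pi_\psi$. This proves the assertion on $\tf$ in (ii).

\emph{Third step: the bias for the logarithm.} Let $y\in\Omega$. By \eqref{eq:box} and Lemma \ref{lem:DS},
\[
|w_k^TU_k|\le\eta r_k\le C\eta\,c_0g_k(w_k^Ty)^{1/\alpha}.
\]
Since $\eta\le h^{1/2}$ is small, Lemma \ref{lem:uni} gives $|D_{U_k}[\ln g_k(w_k^T\cdot)](y)|\le C\eta^\beta$. The other $2d-1$ operators in \eqref{eq:psi} commute with $D_{U_k}$. At the origin they produce a linear combination, with bounded coefficients, of values at points of $\Omega$. On $\Omega$ the function $\ln f$ is a constant plus $\sum_k\ln g_k(w_k^T\cdot)$. Summing over $k$, and repeating the argument for $f'$ with the second frame, we obtain
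\begin{equation}\label{eq:bias}
\Big|\ln f(0)-\int_\Omega\psi\ln f\Big|+\Big|\ln f'(0)-\int_\Omega\psi\ln f'\Big|\le C\eta^\beta=C\,\frac{h^\beta}\rho .
\end{equation}

\emph{Fourth step: linearization.} By \eqref{eq:flat} and Taylor's formula at $\tf$,
\[
\big|\ln f-\ln f'-u/\tf\big|\le C\zeta^2/\rho^2\quad\text{on }\Omega .
\]
Also $|u(0)|\le C\rho|\ln f(0)-\ln f'(0)|$. Since $\|\psi\|_1\le C$, these bounds and \eqref{eq:bias} yield
\[
|u(0)|\le C\Big[h^\beta+\frac{\zeta^2}\rho+\rho\Big|\int_\Omega\frac{\psi u}{\tf}\Big|\Big].
\]
The middle term is at most $h^\beta$ by \eqref{eq:sizes}. The last one equals $|\int\varphi_\psi u|$, because $\psi$ vanishes outside $\Omega$ and $\tf\ge\mathbf c\rho$ on $\Omega$. This proves (ii). \qed

\end{document}
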